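\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dist}{dist}

\title{Stability and behavior of periodic reaction-diffusion waves under unbounded modulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a diffusively spectrally stable periodic traveling wave of a reaction-diffusion system is modulationally stable, for all time, under every phase modulation with small Lipschitz constant together with a small bounded perturbation. The modulation may be unbounded. In particular the wavenumbers at $\pm\infty$ may differ, a case left open by Alexopoulos and de Rijk. If the nonlinear dispersion relation has nonzero curvature, or is affine, we show further that the second-order Whitham equation predicts the solution uniformly on $\RR\times[0,\infty)$, with an error of the order of the initial perturbation. Convergence to rarefaction waves follows. The main tool is a two-point exponential integral estimate, which takes the place of the missing maximum principle for the wavenumber.
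\end{abstract}

\section{Introduction}

In this paper we extend the stability and behavior results of Jung \cite{J}, and the later ones of \cite{JNRZ1,JNRZ2,SSSU,JuZ,IS,dR,AdR}, to all initial data that are everywhere locally close to some translate of a periodic wave. Consider
\begin{equation}\label{RD}
u_t=Du_{xx}+f(u),\qquad x\in\RR,\quad t\ge0,\quad u\in\RR^n,
\end{equation}
with $f$ smooth and $D$ symmetric positive definite. Let $\bar u(x-at)$ be a nonconstant periodic traveling wave, with minimal period normalized to $1$. Its Bloch operators
\[
L_\xi=D(\partial_x+i\xi)^2+a(\partial_x+i\xi)+df(\bar u),\qquad |\xi|\le\pi,
\]
act on $1$-periodic functions. We assume throughout the usual diffusive spectral stability conditions \cite{S,JZ,AdR}:

\smallskip
(D1) $0$ is an algebraically simple eigenvalue of $L_0$, and the other eigenvalues of $L_0$ have negative real part.

(D2) $\operatorname{Re}\operatorname{spec}(L_\xi)\le-c_0\xi^2$ for some $c_0>0$ and all $|\xi|\le\pi$.
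\smallskip

The wave then belongs to a smooth family $\phi(kx-\omega(k)t;k)$, $k$ near $1$, where $\phi(\cdot;k)$ is $1$-periodic, $\phi(\cdot;1)=\bar u$ and $\omega(1)=a$. Formally \cite{DSSS,JNRZ2}, the phase of a slowly modulated wave $\phi(\Theta;\Theta_x)$ obeys the second-order Whitham equation
\begin{equation}\label{W}
\Theta_t+\omega(\Theta_x)=b(\Theta_x)\Theta_{xx}.
\end{equation}
The coefficient $b>0$ and the normalization of $\phi$ are given in Section \ref{s:lin}. For Lipschitz data with slope near $1$, the scalar equation \eqref{W} has a unique global solution with slope in the same range. This solution is smooth for $t>0$ and obeys the comparison principle \cite{LSU}.

\subsection{Main result}

Let $u_0$ be bounded and uniformly continuous, and let $\gamma_0:\RR\to\RR$ be Lipschitz. Set
\begin{align*}
E_0&:=|u_0-\bar u(\cdot+\gamma_0(\cdot))|_{L^\infty}+|\gamma_0'|_{L^\infty},\\
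\delta(t)&:=(1+t)^{-\frac12}\Big(E_0+\sup_{|x-y|\le\sqrt{1+t}}|\gamma_0(x)-\gamma_0(y)|\Big)\le 2E_0 .
\end{align*}

\begin{theorem}[Stability]\label{main1}
There are $\eps_0,C>0$, depending only on $D,f,\bar u$, with the following property. If $E_0\le\eps_0$, the solution $u$ of \eqref{RD} with data $u_0$ is global. Moreover there is a phase $\Psi(x,t)$, with $|\Psi(x,0)-x-\gamma_0(x)|\le CE_0$, such that for all $t\ge0$
\begin{align}
|u-\bar u(\Psi)|_{L^\infty}(t)+|\Psi_x-1|_{L^\infty}(t)&\le C\delta(t),\label{m1}\\
|u-\phi(\Psi;\Psi_x)|_{L^\infty}(t)&\le C\delta(t)\big(\delta(t)+(1+t)^{-\frac12}\big).\label{m2}
\end{align}
\end{theorem}

\begin{theorem}[Behavior]\label{main2}
In the setting of Theorem \ref{main1}, let $\Theta$ solve \eqref{W} with $\Theta(x,0)=x+\gamma_0(x)$.

{\rm(a)} For all $t\ge0$, $|\Psi-\Theta|_{L^\infty}(t)\le CE_0\sqrt{1+t}$.

{\rm(b)} If $\omega''(1)\ne0$, or if $\omega$ is affine near $1$, then
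\begin{equation}\label{m3}
\sup_{t\ge0}\Big(|\Psi-\Theta|_{L^\infty}(t)+|u-\bar u(\Theta)|_{L^\infty}(t)\Big)\le CE_0 .
\end{equation}
In these cases we also have, for $t\ge2$ and $\chi(t):=E_0t^{-1}+\sup_{t/4\le s\le t}|\Theta_{xx}|_{L^\infty}(s)$,
\begin{equation}\label{m4}
|u-\phi(\Psi;\Psi_x)|_{L^\infty}(t)\le C\chi(t),\qquad |\Psi_x-\Theta_x|_{L^\infty}(t)\le C\sqrt{E_0\chi(t)} .
\end{equation}
\end{theorem}

\begin{corollary}[Rarefaction waves]\label{rare}
Suppose in addition that $\omega''(1)\neq0$ and that $x+\gamma_0(x)=k_\pm x$ for $\pm x\ge0$, where $\omega'(k_-)<\omega'(k_+)$. Let $k_R(x/t)$ be the centered rarefaction wave of $k_t+\omega(k)_x=0$ joining $k_-$ to $k_+$. Then for $t\ge2$ and all $x$,
\[
|u-\phi(\Psi;\Psi_x)|\le Ct^{-1},\qquad |\Psi_x(x,t)-k_R(x/t)|\le C(t^{-1}\ln t)^{\frac12}.
\]
\end{corollary}

\begin{remark}
Localized perturbations are treated in \cite{S,JZ,J}, and modulations with $\gamma_0'\in L^1$ in \cite{SSSU,JNRZ1,JNRZ2,JuZ,IS}. Small perturbations without localization are treated by de Rijk \cite{dR}. The closest result is that of Alexopoulos and de Rijk \cite{AdR}. They allow any bounded $\gamma_0$, with $\eps_0$ depending on $|\gamma_0|_{L^\infty}$, and record stability under wavenumber offsets as open \cite[Remark 1.1]{AdR}. For their choice of phase they obtain the rates $t^{-1/2}$ and $t^{-1}\ln t$ in the analogues of \eqref{m1} and \eqref{m2}. They also prove an analogue of \eqref{m3}, for the quadratic truncation of \eqref{W}, with error $E_0^\alpha$, $\alpha<\frac19$.

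For bounded $\gamma_0$, Theorem \ref{main1} gives the rates $t^{-1/2}$ and $t^{-1}$, with $\eps_0$ independent of $|\gamma_0|_{L^\infty}$. It gives decay for every uniformly sublinear $\gamma_0$, and stability with no growth condition. Different wavenumbers at $\pm\infty$ were handled for the real Ginzburg--Landau equation in \cite{BK,GM}. For general systems, \cite{DSSS} treats long finite time intervals, and the existence and stability of weak shock-like defects.
\end{remark}

\begin{remark}
Define
\begin{equation}\label{dist}
\dist(u):=\sup_{x\in\RR}\ \inf_{\vartheta\in\RR}|u(x+\cdot)-\bar u(\vartheta+\cdot)|_{L^\infty(-3,3)} .
\end{equation}
The construction in Section \ref{s:coord} assigns to any $u_0$ with $\dist(u_0)$ small a $\gamma_0$ with $E_0\le C\dist(u_0)$. Hence Theorem \ref{main1} gives uniformly local orbital stability: $\sup_t\dist(u(t))\le C\dist(u_0)$.

The exact solutions $\phi(kx-\omega(k)t;k)$ show that there is no decay in this class in general. They also show that $\omega$ cannot be replaced in \eqref{W} by an approximating Taylor polynomial. Small translates of $\bar u$, with $\gamma_0=0$, show that the order $E_0$ in \eqref{m3} is optimal.
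\end{remark}

\subsection{Discussion and open problems}

The iteration schemes of \cite{JZ,J,JNRZ1,dR,AdR} rely on temporal decay of $\Psi_x-1$, which is unavailable here. For \eqref{W} the slope is controlled by the maximum principle. The true phase satisfies \eqref{W} only up to errors that destroy this principle and that, near shocks, do not decay.

We first define the phase by local conditions, chosen so that each error is a derivative or is quadratic (Section \ref{s:phase}). Such errors are absorbed by the dissipation of
\[
\iint e^{\Lambda(\psi(x,t)-\psi(y,t)-\varphi(x-y,t))}\,dx\,dy ,
\]
suitably localized, where $\psi$ is the phase perturbation and $\Lambda$ is large (Section \ref{s:bounds}). This is an integral form of Kruzhkov's doubling of variables, as used for moduli of continuity in \cite{AC}. It loses $\ln S$ over a time $S$ and gains $S^{-1/2}$. The losses can therefore be summed from large scales down to small ones, in the manner of Avellaneda and Lin \cite{AL}.

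For \eqref{m3} we use a Cole--Hopf integral whose exponent depends on the direction of the characteristic (Section \ref{s:beh}). The ordinary Cole--Hopf transform is central in \cite{dR,AdR}. Our weighted estimate of second derivatives is modeled on the dissipation of Fisher information by the heat flow, and on Evans's adjoint method \cite{E}.

We do not know whether \eqref{m3} holds when $\omega''(1)=0$ and $\omega$ is not affine. In that case we prove only Theorems \ref{main1} and \ref{main2}(a). The affine case includes families of stationary Turing patterns, for which $\omega\equiv0$. We do not recover the faster rates that localization yields in \cite{J}, and for compressive data we do not prove convergence to the defects of \cite{DSSS}. Systems with conservation laws, whose modulation equations are not scalar, would require a different argument.

\section{Linearized bounds}\label{s:lin}

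From now on $C$, $c$ and the constants in $O(\cdot)$ and $\simeq$ depend only on $D,f,\bar u$. Primes on periodic profiles denote derivatives in the first argument, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(0,1)$.

We recall some standard facts; see \cite[Chapter 4]{DSSS}. The profiles solve $k^2D\phi''+\omega\phi'+f(\phi)=0$. Let $L^k=k^2D\partial^2+\omega(k)\partial+df(\phi)$, and let $\tilde q(\cdot;k)$ span the periodic kernel of its adjoint. After translating each profile by an amount depending smoothly on $k$, we have
\begin{equation}\label{norm}
\langle\tilde q,\phi'\rangle=1,\qquad\langle\tilde q,\phi_k\rangle=0 .
\end{equation}
Differentiation in $k$ gives $L^k\phi_k=-2kD\phi''-\omega'\phi'$. This implies the first formula below, and the second defines $b$:
\begin{equation}\label{coef}
\omega'(k)=2k\langle D\tilde q',\phi'\rangle,\qquad b(k):=\langle\tilde q,D\phi'+2kD\phi_k'\rangle .
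\end{equation}
The critical eigenvalue and eigenfunction of the Bloch operator $L^k_\xi$ are
\begin{equation}\label{eig}
\lambda(\xi)=i(\omega-k\omega')\xi-k^2b\,\xi^2+O(\xi^3),\qquad q_\xi=\phi'+i\xi k\phi_k+O(\xi^2).
\end{equation}
Thus $b(1)>0$ by (D2). Let $\tilde q_\xi$ be the dual eigenfunction. By (D1)--(D2), perturbation theory and compactness, there is $\xi_0\in(0,\pi)$ such that, uniformly for $k$ near $1$, $\operatorname{Re}\lambda(\xi)\le-c\xi^2$ for $|\xi|\le\xi_0$ and, in operator norm on $L^2(0,1)$,
\begin{equation}\label{semi}
e^{tL^k_\xi}=1_{|\xi|\le\xi_0}\,e^{\lambda(\xi)t}q_\xi\langle\tilde q_\xi,\cdot\rangle+O(e^{-ct}),\qquad|\xi|\le\pi .
\end{equation}

Let $U(y,t)=\phi(\vartheta_0+ky-\omega(k)t;k)$, and let $U_1,U_2$ denote $\phi',\phi_k$ at the same arguments. Let $\mathcal S(t)$ be the solution operator of $w_t=Dw_{yy}+df(U)w$ from time $0$. The next lemma is a variant of the bounds for modulational data in \cite{JNRZ1}.

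\begin{lemma}\label{l:lin}
Let $T\ge1$ and $w_0=U_1(\gamma_1+\gamma_2)+U_2\gamma_1'+r$, with $\gamma_1\in H^2$, $\gamma_2\in H^1$, $r\in L^2$. Then $\mathcal S(T)w_0=U_1\gamma_3+U_2\gamma_3'+z$, where $|\gamma_3|_{W^{1,\infty}}\le C|w_0|_{L^2}$ and
\[
|\gamma_3''|_{L^2}+|z|_{L^2}\le CN,\qquad N:=|\gamma_1''|_{L^2}+T^{-\frac12}\big(|\gamma_2'|_{L^2}+|r|_{L^2}\big).
\]
\end{lemma}

\begin{proof}
In the variable $\vartheta=\vartheta_0+ky-\omega t$ we have $\mathcal S(t)=e^{tL^k}$ and $\partial_y=k\partial_\vartheta$. The Fourier modes of $\gamma_1,\gamma_2$ with $|\xi|>\xi_0$ contribute at most $C(|\gamma_1''|_{L^2}+|\gamma_2'|_{L^2})$ to $|w_0|_{L^2}$. By \eqref{eig} and Parseval's identity, the Bloch transform of $w_0$ is therefore
\[
\check w_0=1_{|\xi|\le\xi_0}(\hat\gamma_1+\hat\gamma_2)q_\xi+\check r_1,\qquad|r_1|_{L^2}\le C\sqrt T N .
\]
Put $\hat\gamma_3=1_{|\xi|\le\xi_0}e^{\lambda T}\langle\tilde q_\xi,\check w_0\rangle$. The $W^{1,\infty}$ bound is immediate. Since $|\xi|^je^{-c\xi^2T}\le CT^{-j/2}$,
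\[
|\gamma_3''|_{L^2}\le C\big(|\gamma_1''|_{L^2}+T^{-\frac12}|\gamma_2'|_{L^2}+T^{-1}|r_1|_{L^2}\big)\le CN .
\]
By \eqref{semi}, $e^{TL_\xi^k}\check w_0=\hat\gamma_3q_\xi+O(e^{-cT})\check r_1$. Expand $q_\xi$ by \eqref{eig} once more and take real parts.
\end{proof}

We also need a crude pointwise bound. If $w_t=Dw_{yy}+A(y,t)w$ with $|A|\le C$, and $w$ grows at most polynomially in $y$, then iteration of Duhamel's formula gives
\begin{equation}\label{gauss}
|w(y,t)|\le Ce^{Ct}\int t^{-\frac12}e^{-\frac{|y-y'|^2}{Ct}}|w(y',0)|\,dy' .
\end{equation}
This applies to the linearized equation, and to the difference of two solutions of \eqref{RD} with values in a fixed bounded set.

\section{The phase and its equation}\label{s:phase}

In this section $u$ solves \eqref{RD} on $[0,t_*]$ with $\dist(u(t))\le\eps$, where $\eps$ is small. No constant depends on $t_*$.

\subsection{Local coordinates}\label{s:coord}

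Let $\eta$ be the convolution of three copies of $1_{[-1/2,1/2]}$ with an even nonnegative mollifier supported in $[-\frac12,\frac12]$, and let $\eta_\kappa(y)=\kappa\eta(\kappa y)$. The Fourier transform of $\eta$ vanishes to third order on $2\pi\ZZ\setminus\{0\}$ (the Strang--Fix conditions). So for smooth $1$-periodic $g$,
\begin{equation}\label{SF}
\int y^j\eta_\kappa^{(i)}(y)\,g(\vartheta+\kappa y)\,dy=\Big(\int_0^1g\Big)\int y^j\eta_\kappa^{(i)}(y)\,dy,\qquad i\ge0,\quad 0\le j\le2 .
\end{equation}
Write
\[
V(y)=u(x+y,t)-\phi(\theta+\kappa y;\kappa),\qquad[h,g]=\int h(y;\kappa)\,g(\theta+\kappa y;\kappa)\cdot V(y)\,dy .
\]
We define $\theta(x,t)$ and $\kappa(x,t)$ by
\begin{equation}\label{gauge}
[\eta_\kappa,\tilde q]=[y\eta_\kappa,\tilde q]=0,
\end{equation}
and we set $m(x,t)=|V|_{L^2(-3,3)}$.

By \eqref{norm} and \eqref{SF}, the Jacobian of \eqref{gauge} in $(\theta,\kappa)$ at $V=0$ is $-\operatorname{diag}(1,\int y^2\eta_\kappa)$. The translates of $\bar u$ form an embedded circle in $L^2(-3,3)$. Near this circle, the implicit function theorem determines $(\theta,\kappa)\in\RR/\ZZ\times\RR$ as a smooth function of $u(x+\cdot,t)\in L^2(-3,3)$. This function returns the parameters of any exact wave. Hence, for all $\vartheta$ and all $k$ near $1$,
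\begin{equation}\label{best}
m+|\theta-\vartheta|_{\RR/\ZZ}+|\kappa-k|\le C|u(x+\cdot,t)-\phi(\vartheta+k\,\cdot\,;k)|_{L^2(-3,3)} .
\end{equation}
In particular $m+|\kappa-1|+|V|_{L^\infty(-3,3)}\le C\eps$. We lift $\theta$ to a continuous real function. The substitution $y=x'-x$ in \eqref{gauge} shows that $\theta$ and $\kappa$ are smooth in $x$, even at $t=0$.

\begin{lemma}\label{l:cons}
Let $B'=b$. Then $|\theta_x-\kappa|+|\kappa_x|\le Cm$, and
\[
\theta_t+\omega(\theta_x)=\big(B(\theta_x)+J_1\big)_x+Q_1,\qquad|J_1|\le Cm,\quad|Q_1|\le Cm^2 .
\]
\end{lemma}

\begin{proof}
Put $e_1=\theta_x-\kappa$ and $e_2=\theta_t+\omega(\kappa)$. For smooth $h$ supported in $(-3,3)$, the same substitution gives
\begin{equation}\label{dx}
\partial_x[h,g]=-[h_y,g]-\int hg\cdot\big((e_1+\kappa_xy)\phi'+\kappa_x\phi_k\big)dy+O\big(m(|e_1|+|\kappa_x|)\big).
\end{equation}
Next, $u_t+\omega\phi'=DV_{yy}+df(\phi)V+O(|V|^2)$ and $\kappa^2D\tilde q''-\omega\tilde q'+df(\phi)^T\tilde q=0$. Integrating by parts, we get
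\begin{equation}\label{dt}
\begin{split}
\partial_t[h,\tilde q]={}&[2\kappa h_y,D\tilde q']+[h_{yy},D\tilde q]-\int h\tilde q\cdot\big((e_2+\kappa_ty)\phi'+\kappa_t\phi_k\big)dy\\
&+O\big(m(m+|e_2|+|\kappa_t|)\big).
\end{split}
\end{equation}
Take $g=\tilde q$ and $h=\eta_\kappa,\ y\eta_\kappa$, so that the left sides vanish. Invertibility of the Jacobian yields $|e_1|+|\kappa_x|+|e_2|+|\kappa_t|\le Cm$. Then \eqref{dt} with $h=\eta_\kappa$ gives
\[
e_2=[2\kappa\eta_\kappa',D\tilde q']+[\eta_\kappa'',D\tilde q]+O(m^2).
\]
Let $J_0=-[2\kappa\eta_\kappa,D\tilde q']-[\eta_\kappa',D\tilde q]$. By \eqref{dx}, \eqref{SF}, $\int y\eta_\kappa'=-1$ and \eqref{coef},
\begin{align*}
\partial_xJ_0&=e_2+2\kappa\langle D\tilde q',\phi'\rangle e_1+\big(2\kappa\langle D\tilde q',\phi_k\rangle-\langle D\tilde q,\phi'\rangle\big)\kappa_x+O(m^2)\\
&=e_2+\omega'(\kappa)e_1-b(\kappa)\kappa_x+O(m^2).
\end{align*}
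Since $e_2+\omega'(\kappa)e_1=\theta_t+\omega(\theta_x)+O(m^2)$, we may take $J_1=J_0+B(\kappa)-B(\theta_x)$.
\end{proof}

Integrating the first bound of the lemma at a fixed time, we find for $|y-x|\le r$ that
\begin{equation}\label{osc}
|\kappa(y)-\kappa(x)|+\frac{|\theta(y)-\theta(x)-\kappa(x)(y-x)|}{1+r}\le C\int_{x-r}^{x+r}m .
\end{equation}
Consequently $V_0:=u-\phi(\theta;\kappa)$ satisfies
\begin{equation}\label{V0}
|V_0|_{L^2(x-1,x+1)}\le m(x)+C\int_{x-1}^{x+1}m .
\end{equation}

\subsection{Weighted bounds on $m$}

A \emph{$\sigma$-weight} is a positive integrable Lipschitz function $\rho(x)$ with $|\rho'|\le\sigma\rho$.

\begin{lemma}\label{l:slave}
For every $T\ge1$ there are $\sigma,\eps_T>0$ with the following property. If $\eps\le\eps_T$, if $P(x)$ is Lipschitz with $|P-1|\le\eps_T$, and if $\rho$ is a $\sigma$-weight, then
\[
\int\rho\,m^2(t+T)\,dx\le C\int\rho\,\Big(\frac{m^2+|\theta_x-P|^2}{T}+P_x^2\Big)(t)\,dx,\qquad 0\le t\le t_*-T .
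\]
The constant $C$ does not depend on $T$.
\end{lemma}

\begin{proof}
Take $t=0$. We show that, for $R$ large depending on $T$ and then $\eps_T$ small,
\begin{equation}\label{loc}
\int_{|x-x_0|\le R}m^2(x,T)\,dx\le CN^2,\quad N^2:=\int e^{-\frac{|y-x_0|}R}\Big(\frac{m^2+|\theta_x-P|^2}{T}+P_x^2\Big)(y,0)\,dy .
\end{equation}
Multiplying by $\rho(x_0)/R$ and integrating in $x_0$ then proves the lemma with $\sigma=1/(2R)$.

Let $x_0=0$ and $k=P(0)$. Let $U$ be the exact wave with wavenumber $k$ and $\vartheta_0=\theta(0,0)$, and put $w=u-U$. At time $0$ define
\[
\gamma_1=\int_0^y(P-k),\qquad\gamma_2=\int_0^y(\theta_x-P),\qquad r=V_0+U_2(\kappa-P).
\]
Taylor's formula gives
\[
w(\cdot,0)=w_1+O\big(|\gamma_1+\gamma_2|^2+|\kappa-k|^2\big),\qquad w_1:=U_1(\gamma_1+\gamma_2)+U_2\gamma_1'+r .
\]
Write $\|g\|_j^2=\int e^{-j|y|/R}|g|^2dy$. If $g(0)=0$, integration by parts gives $\|g\|_1\le2R\|g'\|_1$. Together with \eqref{V0} this yields
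\begin{equation}\label{hardy}
R^{-2}\|\gamma_1\|_1+R^{-1}\|\gamma_1'\|_1+\|\gamma_1''\|_1+T^{-\frac12}\big(R^{-1}\|\gamma_2\|_1+\|\gamma_2'\|_1+\|r\|_1\big)\le CN .
\end{equation}
By \eqref{gauss}, on $[0,T]$ we have $|w|\le C_T\eps_T(1+|y|)$ and $\|w\|_1\le C_{R,T}N$. Hence $\||w|^2\|_2\le C_{R,T}\eps_TN$. The same bound holds for $\|w(\cdot,0)-w_1\|_2$. By Duhamel's formula,
\[
\|w(T)-\mathcal S(T)w_1\|_2\le C_{R,T}\,\eps_TN .
\]

Let $\zeta$ be a fixed cutoff, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. Define $w_0$ like $w_1$, with $\gamma_1,\gamma_2,r$ multiplied by $\zeta(y/R)$. Then $w_1-w_0$ vanishes on $[-2R,2R]$. By \eqref{gauss} and \eqref{hardy},
\[
|\mathcal S(T)(w_1-w_0)|_{L^2(-R-3,R+3)}\le C_TR^3e^{-R}N\le N
\]
for large $R$. Also $|w_0|_{L^2}\le C_{R,T}\min(\eps_T,N)$. Apply Lemma \ref{l:lin} to $w_0$ and use \eqref{hardy}. For small $\eps_T$ we obtain $u=U+U_1\gamma_3+U_2\gamma_3'+z$ at time $T$, with
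\[
|\gamma_3''|_{L^2}+|z|_{L^2(-R-3,R+3)}\le CN,\qquad|\gamma_3|_{W^{1,\infty}}^2\le C_{R,T}\,\eps_TN .
\]
For $|x|\le R$, use \eqref{best} with wavenumber $k+\gamma_3'(x)$ and phase $\vartheta_0+kx-\omega(k)T+\gamma_3(x)$. By Taylor's formula,
\[
m(x,T)\le C\big(|\gamma_3''|_{L^2(x-3,x+3)}+|z|_{L^2(x-3,x+3)}+|\gamma_3|^2_{W^{1,\infty}}\big).
\]
Squaring and integrating gives \eqref{loc}.
\end{proof}

\subsection{The smoothed phase}

Let $\ell$ be large and $c_g=\omega'(1)$. Define $\Psi=\eta_{1/\ell}*\theta$, with convolution in $x$, and set
\begin{equation}\label{psi}
\psi(x-c_gt,t)=\Psi(x,t)-x+at,\qquad M(x-c_gt,t)=\Big(\frac1\ell\int_{x-2\ell}^{x+2\ell}m^2(y,t)\,dy\Big)^{\frac12}.
\end{equation}
Let $H(p)=\omega(1+p)-a-c_gp$ and $\nu(p)=b(1+p)$. Then $H(0)=H'(0)=0$, and $\nu\ge\nu_0>0$ near $0$. Let $T=\ell^3$, and decrease the $\sigma$ of Lemma \ref{l:slave} so that $\sigma(1+|c_g|)T\le\frac12$. We use the translation invariant norm
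\[
\|g\|_*=\sup_{x_0}\Big(\frac\sigma2\int e^{-\sigma|x-x_0|}g^2\,dx\Big)^{\frac12}\le|g|_{L^\infty}.
\]

\emph{Constants $K,K',K_0,\dots$ may depend on $\ell$, while constants $C$ do not. We take $\ell$ large in terms of the constants $C$, and then $\eps$ small in terms of $\ell$.}

\begin{definition}
A function $\psi$, with $v:=\psi_x$, is \emph{$\eps$-admissible} on a time interval if $v$, $\psi_t$ and their $x$-derivatives are continuous and bounded on bounded time intervals, and if there are $M\ge0$, $J$, $Q$ such that the following hold.

\smallskip
(A1) At each time, $|v|_{L^\infty}+|v_x|_{L^\infty}+|M|_{L^\infty}\le\eps$ and $|M|_{L^\infty}\le K\|M\|_*$.

(A2) $|\partial_x^jJ|\le C\ell^{-j}M$ for $0\le j\le3$, $|Q|+|Q_x|\le KM^2$, and
\begin{equation}\label{HJ}
\psi_t+H(v)=\nu(v)v_x+J_x+Q .
\end{equation}

(A3) For every $\sigma$-weight $\rho$ and every Lipschitz $P(x)$ with $|P|\le3\eps$,
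\[
\int\rho M^2(t+T)\,dx\le\int\rho\,\big(\tfrac14M^2+\ell^{-1}|v-P|^2+CP_x^2\big)(t)\,dx .
\]
The constants here are fixed to be those produced by the next proof.
\end{definition}

\begin{proposition}\label{p:adm}
The function $\psi$ of \eqref{psi} is $C\eps$-admissible on $[0,t_*]$. For $1\le t\le t_*$, with $\bar M=\sup_{t-1\le s\le t}|M|_{L^\infty}(s)$,
\begin{equation}\label{rec}
|u-\phi(\Psi;\Psi_x)|_{L^\infty}(t)\le K\bar M,\qquad\dist(u(t))\le C|v|_{L^\infty}(t)+K\bar M .
\end{equation}
\end{proposition}

\begin{proof}
We work in the original frame. Over a time $T$, the change of frame alters a $\sigma$-weight by a factor of at most $2$.

We have $\Psi_{xx}=\eta_{1/\ell}*\kappa_x+\eta_{1/\ell}'*(\theta_x-\kappa)=O(M)$. Also $\int\rho M^2\simeq\int\rho m^2$ for every $\sigma$-weight. These facts and Lemma \ref{l:cons} give (A1). By \eqref{osc},
\begin{equation}\label{near}
|\theta_x(y)-\Psi_x(x)|\le C\big(m(y)+\ell M(x)\big),\qquad|y-x|\le2\ell .
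\end{equation}
For $g=\omega,B$, let $R_g(x,y)$ be the remainder in the first-order Taylor expansion of $g(\theta_x(y))$ about $\Psi_x(x)$. Convolving the equation of Lemma \ref{l:cons} gives \eqref{HJ}, with $J=\eta_{1/\ell}*J_1$ and
\[
Q=\eta_{1/\ell}*Q_1+\int\big(\eta_{1/\ell}'(x-y)R_B-\eta_{1/\ell}(x-y)R_\omega\big)dy .
\]
The bounds in (A2) follow from \eqref{near} and $\Psi_{xx}=O(M)$. Next apply Lemma \ref{l:slave} with $1+P$ in place of $P$. By \eqref{near} with $y=x$, the resulting coefficients of $M^2$ and $|v-P|^2$ are $C\ell^2/T$ and $C/T$. This gives (A3) for large $\ell$.

Finally, let $U$ be the exact wave with phase $\theta(x,t-1)$ and wavenumber $\kappa(x,t-1)$ at $(x,t-1)$. By \eqref{osc} and \eqref{V0}, at time $t-1$ we have $|u-U|_{L^2(x+j,x+j+1)}\le K(1+j^2)\bar M$ for $j\in\ZZ$. Then \eqref{gauss} and \eqref{best} give $|V|_{L^\infty(-3,3)}\le K\bar M$ at $(x,t)$. Since $\eta$ is even, \eqref{osc} gives $|\Psi-\theta|+|\Psi_x-\kappa|\le KM$. These two bounds imply \eqref{rec}.
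\end{proof}

\section{Bounds for admissible phases}\label{s:bounds}

In this section and the next we use only (A1)--(A3). Unless stated otherwise, $\psi$ is $\eps$-admissible on an interval starting at $0$. Note that $|\psi_t|\le C\eps$, and put
\[
\mu(t)=|v_x|_{L^\infty}(t)+|M|_{L^\infty}(t),\qquad\Omega=\sup_{|p|\le\eps}|H''(p)| .
\]
Suppose that $\rho(x,t)>0$ is integrable in $x$ with $|\rho_x|+|\rho_t|\le\sigma\rho$, and that $|P(x,t)|\le3\eps$. Integrate (A3) in time, use $M\le\eps$ on $[t_0,t_0+T]$, and absorb the first term using $\sigma T\le\frac12$. This gives
\begin{equation}\label{slave}
\int_{t_0}^{t_1}\!\!\int\rho M^2\le K\eps^2\int\rho(x,t_0)\,dx+\int_{t_0}^{t_1}\!\!\int\rho\,\big(4\ell^{-1}|v-P|^2+CP_x^2\big).
\end{equation}
The weight $\rho$ is allowed to depend on $\psi$.

\subsection{Bounds on $\psi_{xx}$}

\begin{lemma}\label{l:second}
There is $K_0$ with the following property. Let $h\ge T$ and $t\ge K_0h$. Suppose that on $[t-K_0h,t]$ we have $\mu\le\bar\mu$, and $|\partial_x^2e^{r\partial_x^2}\psi|_{L^\infty}\le\cE$ for all $r\ge\nu_0h$. Then
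\[
\mu(t)\le\tfrac14\bar\mu+K\big(\cE+\bar\mu^2(\Omega h+\sqrt h)\big).
\]
\end{lemma}

\begin{proof}
Fix $(x,t')$ with $[t'-h,t']\subset[t-K_0h,t]$. Let $\dot X=H'(v(X,s))$ with $X(t')=x$, and put $\bar v(s)=v(X(s),s)$ and $\tau=t'-s$. Define
\[
\Gamma(y,s)=(4\pi r)^{-\frac12}e^{-\frac{|y-X(s)|^2}{4r}},\qquad r=\int_s^{t'}\nu(\bar v)\simeq\tau .
\]
Since $\int\Gamma_{yy}\,dy=0$, equation \eqref{HJ} gives
\[
\frac d{ds}\int\Gamma_{yy}\psi=\int\Gamma_{yy}\Big(H(\bar v)+H'(\bar v)(v-\bar v)-H(v)+(\nu(v)-\nu(\bar v))v_y+Q+J_y\Big).
\]
We have $|v-\bar v|\le\bar\mu|y-X|$. So the terms in $H$ contribute at most $C\Omega\bar\mu^2$, and the term in $\nu$ at most $C\bar\mu^2\tau^{-1/2}$. After one integration by parts, $Q$ contributes at most $K\bar\mu^2\tau^{-1/2}$.

The last term equals both $\int\Gamma J_{yyy}$ and $-\int\Gamma_{yyy}J$. For $\tau\ge\eps^{-2}$ it is at most $C\tau^{-3/2}\bar\mu$. For $\tau\le\eps^{-2}$ we have $|X-x|\le C\sqrt\tau$, so it is at most $(\mathcal K_\tau*M(s))(x)$, where
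\[
\mathcal K_\tau(y)=C\min(\ell^{-3},\tau^{-\frac32})\,\tau^{-\frac12}e^{-\frac{y^2}{C\tau}},\qquad\int_0^\infty|\mathcal K_\tau|_{L^1}\,d\tau\le C\ell^{-1}.
\]
Integration over $[t'-h,t']$ gives
\begin{equation}\label{vx}
|v_x(\cdot,t')|\le\cE'+\int_0^h\mathcal K_\tau*M(t'-\tau)\,d\tau,\qquad\cE':=\cE+C\eps\bar\mu+K\bar\mu^2(\Omega h+\sqrt h).
\end{equation}
Let $g(s)=\|M(s)\|_*$. By (A3) with $P=v$, and by \eqref{vx} with $\ell$ large,
\[
g(s)\le\tfrac12g(s-T)+C\|v_x(s-T)\|_*\le\tfrac34\sup_{[s-2h,s]}g+C\cE',\qquad t-(K_0-2)h\le s\le t .
\]
If $K_0=2j+1$, iteration gives $\sup_{[t-h,t]}g\le(\frac34)^j\bar\mu+C\cE'$. By \eqref{vx} and (A1), $\mu(t)\le\cE'+K\sup_{[t-h,t]}g$. It remains to choose $j$ with $K(\frac34)^j\le\frac18$.
\end{proof}

\begin{corollary}\label{c:second}
{\rm(i)} $\mu(t)\le K\big(\eps(1+t)^{-1/2}+\Omega\eps^2\big)$.

{\rm(ii)} If a function $\tilde\psi$ satisfies $|\psi-\tilde\psi|\le K\eps$ and $|\tilde\psi_{xx}|\le\chi$ on $\RR\times[t/2,t]$, then $\mu(t)\le K(\chi+\eps/t)$.
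\end{corollary}

\begin{proof}
Let $\mu_j=2^{-j}\eps$, so that $\mu\le\mu_0$. Suppose that $\mu\le\mu_j$ from some time on.

For (i), take $h=K'4^j$ with $K'$ large, and $\cE=C\eps h^{-1/2}$. Lemma \ref{l:second} shows that $\mu\le\frac38\mu_j+KK'\Omega\eps^2$ after a further time $K_0h$. Hence $\mu\le\mu_{j+1}$ from time $K4^j$ on, for as long as $\mu_j\ge8KK'\Omega\eps^2$. This proves (i).

For (ii), start at time $t/2$, and take $h=K'2^j$ and $\cE=\chi+K\eps/h$. Now $\mu\le\frac38\mu_j+K\chi$ after a further time $K_0h$. The halving continues until $\mu_j\le8K\chi$ or $K2^j\ge t$.
\end{proof}

\subsection{The two-point estimate}

\begin{lemma}\label{l:two}
There is $K_1$ such that the following holds with $\Lambda=(K_1\eps)^{-1}$. Let $\psi_1,\psi_2$ be $\eps$-admissible on $[0,S]$, where $S\ge K_1$. Let $\varphi(z,t)$ be smooth, with $|\varphi_z|,|\varphi_t|\le3\eps$, with $\varphi_{zz}$ bounded, and with $\psi_1(x,0)-\psi_2(y,0)\le\varphi(x-y,0)$ for all $x,y$. Given $x_0,y_0$, put
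\[
\rho_0=e^{-\frac{|x-x_0|+|y-y_0|}S},\qquad E=\rho_0\,e^{\Lambda(\psi_1(x,t)-\psi_2(y,t)-\varphi(x-y,t))},\qquad I(t)=\iint E\,dx\,dy .
\]
Then for $0\le t\le S$,
\begin{gather}
I(t)\le8S^2+\int_0^t\!\!\iint E\,\Big(\Lambda\big(2\nu(\varphi_z)\varphi_{zz}-\varphi_t\big)+C\Lambda^2\varphi_{zz}^2+\frac CS\Big),\label{two}\\
\psi_1(x_0,t)-\psi_2(y_0,t)\le\varphi(x_0-y_0,t)+K_1\eps\ln(CI(t)).\label{two'}
\end{gather}
\end{lemma}

\begin{proof}
For large $K_1$ we have $|E_x|+|E_y|+|E_t|\le\sigma E$. Thus $E(x_0,y_0,t)\le CI(t)$, which is \eqref{two'}. Also $E\le e^{\sigma t}\rho_0$. This justifies the integrations by parts below and gives $I(0)\le4S^2$.

Put $p=\varphi_z(x-y,t)$, $w_1=v_1(x,t)-p$ and $w_2=v_2(y,t)-p$. Then
\[
E_x=\big(\Lambda w_1+O(S^{-1})\big)E,\qquad E_y=\big(-\Lambda w_2+O(S^{-1})\big)E .
\]
We insert \eqref{HJ} into $I'=\Lambda\iint E\,(\partial_t\psi_1-\partial_t\psi_2-\varphi_t)$. First,
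\[
H(v_1)-H(v_2)=H'(p)(w_1-w_2)+O(w_1^2+w_2^2).
\]
Here $\Lambda(w_1-w_2)E=(\partial_x+\partial_y)E+O(E/S)$, while $(\partial_x+\partial_y)H'(p)=0$. So the terms in $H$ contribute at most $C\iint E\,(\Lambda w_1^2+\Lambda w_2^2+S^{-1})$ to $I'$.

Next let $G_i=\int_p^{v_i}\nu+J_i$. Then
\[
\big(\nu(v_1)\partial_xv_1+\partial_xJ_1\big)-\big(\nu(v_2)\partial_yv_2+\partial_yJ_2\big)=\partial_xG_1-\partial_yG_2+2\nu(p)\varphi_{zz}.
\]
After integration by parts, each $G_i$ contributes
\[
-\Lambda\iint E\,\big(\Lambda w_i+O(S^{-1})\big)G_i\le\iint E\,\big(-\tfrac12\nu_0\Lambda^2w_i^2+C\Lambda^2M_i^2+CS^{-2}\big).
\]
For small $\eps$ the number $\Lambda$ is large, so $\Lambda|Q_i|\le\Lambda^2M_i^2$ and $C\Lambda\le\frac14\nu_0\Lambda^2$. Altogether,
\[
I'\le\iint E\,\Big(\Lambda\big(2\nu(p)\varphi_{zz}-\varphi_t\big)+\frac CS+\Lambda^2\sum_{i=1,2}\big(CM_i^2-\tfrac14\nu_0w_i^2\big)\Big).
\]
Integrate in time, and apply \eqref{slave} with $\rho=E$ and $P=p$: to $\psi_1$ for each fixed $y$, and to $\psi_2$ for each fixed $x$. The resulting terms $C\ell^{-1}\Lambda^2w_i^2$ are absorbed when $\ell$ is large. The initial terms are at most $K\Lambda^2\eps^2I(0)\le I(0)$ when $K_1$ is large. This proves \eqref{two}.
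\end{proof}

We say that $\psi(t)$ has \emph{modulus} $(\alpha,A)$, where $\alpha,A\ge0$, if $|\psi(x,t)-\psi(y,t)|\le\alpha|x-y|+A$ for all $x,y$.

\begin{corollary}\label{c:mod}
If $\psi(0)$ has modulus $(\alpha,A)$ and $S\ge K$, then $\psi(S)$ has both of the moduli
\[
(\alpha,\ A+K\eps\ln S)\qquad\text{and}\qquad(\alpha+CAS^{-\frac12},\ K\eps\ln S).
\]
\end{corollary}

\begin{proof}
Let $L=\sqrt{\nu_0S}$. The modulus $(\eps,0)$ is always available. So we may assume $\alpha\le\eps$ and, for the second claim, $A\le\eps L$. Fix a smooth $r(z)$ with $|r'|\le1$, $|z|\le r\le|z|+1$, and $r=|z|$ for $|z|\ge1$. Apply Lemma \ref{l:two} with $\psi_1=\psi_2=\psi$ and, respectively,
\[
\varphi=\alpha r+A\qquad\text{or}\qquad\varphi=\alpha r+A\big(2-2^{t/S}e^{-r/L}\big).
\]
In both cases the hypotheses hold, $\varphi\ge0$, and $|\varphi_{zz}|\le C\eps$.

For $|z|>1$ we have $\varphi_t=(\nu_0\ln2)\varphi_{zz}\le0$ and $\Lambda|\varphi_{zz}|\le CS^{-1/2}$. So the factor multiplying $E$ in \eqref{two} is at most $C/S$ there. For $|z|\le1$ that factor is at most $C$, and $E\le C\rho_0$ because $|v|\le\eps$. Hence $I(t)\le CS^2+CS^{-1}\int_0^tI$, and so $I(S)\le CS^2$. Now use \eqref{two'}, noting in the second case that $\varphi(z,S)\le(\alpha+2A/L)|z|+3\eps$.
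\end{proof}

\begin{corollary}\label{c:sqrt}
Two $\eps$-admissible phases with the same initial data satisfy $|\psi_1-\psi_2|\le K\eps\sqrt{1+t}$.
\end{corollary}

\begin{proof}
For $t\le K_1$ this follows from $|\partial_t\psi_i|\le C\eps$. Otherwise take $S=t$, $\varphi=\eps\sqrt{z^2+S}$ and $x_0=y_0$. Then \eqref{two} gives $I(S)\le8S^2e^{C\sqrt S}$, and \eqref{two'} applies.
\end{proof}

\subsection{Bounds on $\psi_x$}

\begin{proposition}\label{p:lip}
For every $c_1>0$ there are $t_1,\eps_1>0$ with the following property. If $\eps\le\eps_1$, $t\ge t_1$ and $\psi(0)$ has modulus $(\alpha,A)$, then
\[
|v|_{L^\infty}(t)+\mu(t)\le\alpha+CAt^{-\frac12}+c_1\eps .
\]
\end{proposition}

\begin{proof}
Let $S_1$ be large and $t\ge S_1$. Write $t=(2^j-1)S$ with $j\ge1$ and $S_1\le S\le3S_1$. Divide $[0,t]$ into consecutive intervals of decreasing lengths $2^{j-1}S,\dots,2S,S$. Use the second modulus of Corollary \ref{c:mod} on each in turn. The first interval has length at least $t/2$, and
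\[
\sum_{i\ge0}(2^iS)^{-\frac12}\ln(2^{i+1}S)\le CS_1^{-\frac14}.
\]
So $\psi(t)$ has modulus $(\alpha+CAt^{-1/2}+K\eps S_1^{-1/4},\,K\eps\ln S_1)$. Taylor's formula with increment $\sqrt{S_1}$ gives
\[
|v|_{L^\infty}(t)\le\alpha+CAt^{-\frac12}+K\eps S_1^{-\frac14}+\sqrt{S_1}\,\mu(t).
\]
Choose $S_1$ with $KS_1^{-1/4}\le c_1/2$. By Corollary \ref{c:second}(i), $(1+\sqrt{S_1})\mu(t)\le c_1\eps/2$ for large $t$ and small $\eps$.
\end{proof}

\begin{corollary}\label{c:decay}
If $\psi$ is $\eps$-admissible on $[0,\infty)$ and $\psi(0)$ has modulus $(\alpha,A)$, then
\[
|v|_{L^\infty}(t)+\mu(t)\le K\big(\alpha+(A+\eps)(1+t)^{-\frac12}\big).
\]
\end{corollary}

\begin{proof}
Let $S_j=4^jK'(1+A/\eps)^2$ with $K'$ large, and let $s_0=0$, $s_{j+1}=s_j+S_j$. Suppose that $\psi$ is $2^{-i}\eps$-admissible on $[s_i,\infty)$ for each $i\le j$, and that $2^{-j}\eps\ge8\alpha$. By the first modulus of Corollary \ref{c:mod}, $\psi(s_j)$ has modulus $(\alpha,A')$, where
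\[
A'=A+K\eps\sum_{i\ge0}2^{-i}\ln S_i\le A+K\eps\ln S_0 .
\]
Apply Proposition \ref{p:lip} from time $s_j$, with $c_1=\frac14$. For $t\ge s_{j+1}$ and large $K'$ it gives
\[
|v|_{L^\infty}+\mu\le\alpha+2^{-j}\big(CA'S_0^{-\frac12}+\tfrac14\eps\big)\le2^{-j-1}\eps .
\]
So $\psi$ is $2^{-j-1}\eps$-admissible on $[s_{j+1},\infty)$. The induction continues until $2^{-j}\eps<8\alpha$. Since $s_j\le4^jS_0$, the claim follows.
\end{proof}

\section{Behavior of admissible phases}\label{s:beh}

We now show that, in the two cases of Theorem \ref{main2}(b), the errors $J$ and $Q$ change the phase by at most $K\eps$ for all time.

\subsection{Behavior for $H''(0)\neq0$}

Replacing $\psi,H(p),\nu(p)$ by $-\psi,-H(-p),\nu(-p)$ if necessary, we assume $H''(0)>0$. Modify $H$ and $\nu$ outside a fixed neighborhood of $0$, so that $H''$ and $\nu$ are smooth and positive on $\RR$ and constant near $\pm\infty$. Let $H^*$ be the Legendre transform of $H$, and let $\beta=H''/(2\nu)$.

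Fix a point $(x,t)$; by translation, take $x=0$. For $0\le s<t$ put $\tau=t-s$, define $p(y,s)$ by $H'(p)=-y/\tau$, and set
\begin{equation}\label{rho}
F=\psi(y,s)-\psi(0,t)+\tau H^*\Big(-\frac y\tau\Big),\qquad\rho=\frac{e^{-\beta(p)F}}{\sqrt{4\pi\nu(p)\tau}},\qquad Z(s)=\int\rho\,dy .
\end{equation}
If $H$ were quadratic, $\nu$ constant and $J=Q=0$, the Cole--Hopf formula would say that $Z\equiv1$. With $w:=v-p$ we have
\begin{equation}\label{pid}
F_y=w,\qquad F_s=\psi_s+H(p),\qquad p_y=-\frac1{\tau H''(p)},\qquad p_s+H'(p)p_y=0 .
\end{equation}
Since $|\psi_s|\le C(\eps^2+\mu)$, Corollary \ref{c:second}(i) gives
\begin{equation}\label{crude}
|\psi(y,s)-\psi(0,t)|\le\eps|y|+K(1+\eps^2\tau).
\end{equation}

\begin{lemma}\label{l:short}
Let $Y=e^{-\beta(0)(\psi(y,s)-\psi(0,t))}$, and let $G(y,\tau)$ be the kernel of $e^{\nu(0)\tau\partial_y^2}$. For $\tau\le\eps^{-2}$ we have $|\int GY\,dy-1|\le K\eps$. If $t\ge\eps^{-2}$, then also $|Z(t-\eps^{-2})-1|\le K\eps$.
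\end{lemma}

\begin{proof}
For $\tau\le\eps^{-2}$, \eqref{crude} gives $Y\le Ke^{C\eps|y|}$. By \eqref{HJ},
\[
Y_s-\nu(0)Y_{yy}=-\beta(0)(YJ)_y+O(\eps^3+K\eps\mu)Y .
\]
Since $Y(0,t)=1$, Duhamel's formula and Corollary \ref{c:second}(i) give
\[
\Big|\int GY\,dy-1\Big|\le K\int_s^t\Big(\big((t-s')^{-\frac12}+\eps\big)\mu(s')+\eps^3\Big)ds'\le K\eps .
\]
At $\tau=\eps^{-2}$, both $\rho$ and $GY$ are at most $K\eps e^{-c|\eps y|^2}$. Taylor expansion of $H^*,\beta,\nu$ at $0$ gives $|\ln\rho-\ln(GY)|\le K\eps(1+|\eps y|^3)$. Hence $\int|\rho-GY|\,dy\le K\eps$.
\end{proof}

\begin{lemma}\label{l:long}
Let $0\le s_0\le s_1=t-\eps^{-2}$. If $Z\le2$ on $[s_0,s_1]$, then $|Z(s_0)-Z(s_1)|\le K\eps$.
\end{lemma}

\begin{proof}
Throughout, $\tau\ge\eps^{-2}$. Put
\[
h=\frac{1+F^2}\tau,\qquad\cD=v_y^2+M^2+w^4+h^2,\qquad\cR=J_y+Q .
\]
By (A2), $|\cR|\le C\ell^{-1}M$. By \eqref{pid},
\begin{equation}\label{g}
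\rho_y=(g-\beta(p)w)\rho,\qquad\text{where}\quad|p_y|+|g|+g^2\le Ch .
\end{equation}

\emph{Step 1: the weight.} We have $|p|\simeq|y|/\tau$ and $\tau H^*(-y/\tau)\simeq y^2/\tau$. By \eqref{crude} there is $K_2\ge1$ such that $F\simeq y^2/\tau$ and $|w|\le C|y|/\tau$ outside the cone $|y|\le K_2\eps\tau$. Inside the cone, $|w|\le K\eps$. Therefore
\begin{equation}\label{w}
|w|^3\le K\eps w^2+Ch,\qquad\int\rho w^2\,dy\le K\eps^2 .
\end{equation}
By \eqref{pid} and \eqref{crude}, everywhere
\begin{equation}\label{logd}
|\rho_y|+|\rho_s|\le K\big(\eps+|y|/\tau+|y|^3/\tau^3\big)\rho .
\end{equation}

In the cone, $\ln\rho$ is thus $K\eps$-Lipschitz in $y$. So $Z\le2$ forces $\rho\le K\eps$ there, and hence $F\ge-K\ln(2+\eps^2\tau)$. Where $F\ge K\ln(2+\eps^2\tau)$ we have $F^4e^{-\beta F}\le C(\eps^2\tau)^{-1/2}$. That part of the cone therefore contributes at most $K$ to $\int\rho F^4$, as does the exterior of the cone. We conclude that
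\begin{equation}\label{h}
\int\rho h^2\,dy\le K\tau^{-2}\ln^4(2+\eps^2\tau).
\end{equation}

The tails of $\rho$ are too steep for \eqref{slave}, so we put $\tilde\rho=\rho+(\tau+|y|)^{-4}$. If $|y|\ge\sqrt\eps\,\tau$, then $y^2/\tau\ge\sqrt\tau$ and $\tau+|y|\le2(y^2/\tau)^2$. Hence $|\rho_y|+|\rho_s|\le K(\tau+|y|)^{-5}$ there. Using \eqref{logd} for the other $y$, we get
\begin{equation}\label{floor}
|\tilde\rho_y|+|\tilde\rho_s|\le K\sqrt\eps\,\tilde\rho .
\end{equation}

\emph{Step 2: differential inequalities.} Below, $\beta$ and $\nu$ without arguments are evaluated at $p$. From \eqref{HJ} and \eqref{pid},
\[
\rho_s+(H'(p)\rho)_y=\rho\Big(-\frac1{2\tau}+\beta\big(H(v)-H(p)-H'(p)w\big)-\beta\nu(v)v_y-\beta\cR\Big).
\]
We use $v_y=w_y+p_y$, $-\beta\nu p_y=1/(2\tau)$ and $H''(p)=2\beta\nu$. With $\mathfrak c=H'(p)+\beta\nu w$, we obtain
\begin{align}
\rho_s+(\mathfrak c\rho)_y&=\rho\,\big(-\beta\cR+O(|w|\cD^{\frac12})\big),\label{e1}\\
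w_s+\mathfrak cw_y&=\big(\nu(v)v_y+\cR\big)_y-\beta\nu wv_y+O\big(w^2|v_y|+|w|h\big).\label{e2}
\end{align}
Equation \eqref{e2} comes from differentiating \eqref{HJ}. Integrate \eqref{e1} in $y$ and move the derivative from $J$ to $\beta\rho$. Since $M\le1$, this gives
\begin{equation}\label{Z'}
|Z'|\le K\int\rho\,\cD^{\frac34}\,dy .
\end{equation}

Next we compute $\frac d{ds}\int\rho w^2$ from \eqref{e1} and \eqref{e2}. By \eqref{g},
\[
2\int\rho w\big(\nu(v)v_y+\cR\big)_y=-2\int\rho\,(v_y-p_y-\beta w^2+gw)\big(\nu(v)v_y+\cR\big).
\]
The term $2\beta\nu(v)w^2v_y$ here cancels the term $-2\beta\nu w^2v_y$ coming from \eqref{e2}, up to $O(|w|^3|v_y|)$. By \eqref{w} and Young's inequality,
\begin{equation}\label{fisher}
\begin{split}
\frac d{ds}\int\rho w^2&\le\int\rho\,\Big(-2\nu_0v_y^2+C\big(|\cR|+|w|^3+h+h^{\frac12}|w|\big)\cD^{\frac12}\Big)\\
&\le\int\rho\,\big(-2\nu_0v_y^2+C\ell^{-1}\cD+Kh^2\big).
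\end{split}
\end{equation}
Finally, $0=\int(\rho w^3)_y=\int\rho\,(3w^2w_y-\beta w^4+gw^3)$. Since $\beta\ge c$, this implies
\begin{equation}\label{w4}
\int\rho w^4\le C\int\rho\,(v_y^2+h^2).
\end{equation}

\emph{Step 3: integration in time.} Let $W(s)=(\eps^{-2}+\min(s-s_0,\tau))^{1/2}$. Then $W(s_0)=\eps^{-1}$, $|W'|\le W^{-1}$ and $W\le\sqrt{2\tau}$. All time integrals below are over $[s_0,s_1]$. By direct computation and \eqref{h},
\[
\int W^{-3}\,ds\le C\eps,\qquad\iint W\rho h^2\le K\eps .
\]
By \eqref{floor}, we may apply \eqref{slave} with the weight $W\tilde\rho$ and $P=v$. The initial term and the contribution of $\tilde\rho-\rho$ are at most $K\eps$. Together with \eqref{w4} this gives
\[
\mathcal X:=\iint W\rho\,\cD\le C\iint W\rho\,v_y^2+K\eps .
\]
Multiply \eqref{fisher} by $W$ and integrate. Using \eqref{w} at $s_0$, and $|W'|w^2\le\ell^{-1}Ww^4+\ell W^{-3}$, we get
\[
2\nu_0\iint W\rho\,v_y^2\le C\ell^{-1}\mathcal X+K\eps .
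\]
For large $\ell$ it follows that $\mathcal X\le K\eps$. Since $\cD^{3/4}\le W\cD+W^{-3}$, the lemma follows from \eqref{Z'}.
\end{proof}

\begin{theorem}[Behavior]\label{t:convex}
If $H''(0)\neq0$, two $\eps$-admissible phases with the same initial data satisfy $|\psi_1-\psi_2|\le K\eps$ for all $x$ and $t$.
\end{theorem}

\begin{proof}
Take $x=0$. For $t\le\eps^{-2}$, apply the first bound of Lemma \ref{l:short} to both phases with $s=0$. For $t\ge\eps^{-2}$, use Lemmas \ref{l:short} and \ref{l:long} and continuous induction backward in $s$. They give $|Z(0)-1|\le K\eps$ for both phases. At $s=0$ the two integrands in \eqref{rho} have ratio $e^{\beta(p)(\psi_1-\psi_2)(0,t)}$, and $\beta\ge c$. The claim follows.
\end{proof}

\subsection{Behavior for $H\equiv0$}

\begin{theorem}[Behavior]\label{t:flat}
The conclusion of Theorem \ref{t:convex} also holds if $H$ vanishes near $0$.
\end{theorem}

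\begin{proof}
Fix $(x,t)$. Since $|\partial_t\psi_i|\le C\eps$, we may assume $t\ge2\sigma^{-2}$. The difference $d=\psi_1-\psi_2$ has zero initial data and solves
\[
d_s=(\tilde\nu d_y+J)_y+Q,\qquad\nu_0\le\tilde\nu(y,s)\le C,
\]
where now $J=J_1-J_2$ and $Q=Q_1-Q_2$ are the differences of the two error terms. For $j\ge1$ put $r_j^2=2^{-j}t$, $I_j=[t-2r_j^2,t-r_j^2]$, $\rho_j=e^{-|y-x|/r_j}$, and
\[
e_j=r_j^{-1}\int_{I_j}\!\int\rho_j\,(M_1^2+M_2^2).
\]
By Duhamel's formula, $d(x,t)$ is the sum of the contributions of the forcing on the intervals $I_j$.

By Aronson's theorem \cite{Ar}, the fundamental solution of $\partial_s-\partial_y\tilde\nu\partial_y$ is at most $C\tau^{-1/2}e^{-|x-y|^2/(C\tau)}$, where $\tau=t-s$ and $C$ depends only on the upper and lower bounds of $\tilde\nu$. For $s\in I_j$ this is at most $Cr_j^{-1}\rho_j$. So $Q$ on $I_j$ contributes at most $Ke_j$. Let $d_j$ solve the equation on $I_j$ with zero initial data and forcing $J_y$ alone. Then
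\[
\frac d{ds}\int\rho_jd_j^2\le Cr_j^{-2}\int\rho_jd_j^2+C\int\rho_jJ^2,
\]
so $\int\rho_jd_j^2\le Cr_je_j$ at the end of $I_j$. Hence $J$ on $I_j$ contributes at most $Ce_j^{1/2}$.

For $j\ge2$, Corollary \ref{c:second}(i) with $\Omega=0$ gives $e_j\le K2^{-j}\eps^2$. For $j=1$, each phase satisfies
\[
\frac d{ds}\int\rho_1v^2\le\int\rho_1\big(-\nu_0v_y^2+C\ell^{-2}M^2+C\eps^2/t\big).
\]
Combined with \eqref{slave} for $P=v$, this gives $e_1\le K\eps^2$. Thus $|d(x,t)|\le K\sum_j(e_j+e_j^{1/2})\le K\eps$.
\end{proof}

\section{Behavior of perturbations of \eqref{RD}}

We now fix $\ell$, so that the constants $K$ also depend only on $D,f,\bar u$. We may assume $E_0>0$. By standard theory \cite{Lu}, \eqref{RD} has a local solution that is continuous in time with values in the bounded uniformly continuous functions. It is classical for $t>0$, and it continues as long as it stays bounded.

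\begin{proof}[\textbf{Proof of Theorem \ref{main1}}]
For each $x$ we have $|u_0(y)-\bar u(y+\gamma_0(x))|\le CE_0(1+|y-x|)$. So by \eqref{gauss}, as long as $\dist(u)\le1$,
\begin{equation}\label{short}
\dist(u(t))\le Ce^{Ct}E_0 .
\end{equation}
By \eqref{best} we can choose the lift so that $|\theta(x,0)-x-\gamma_0(x)|\le CE_0$. Since $|\theta_x(\cdot,0)-1|\le CE_0$, we get $|\psi(\cdot,0)-\gamma_0|\le KE_0$, and $\psi(0)$ has modulus $(CE_0,0)$.

Suppose that $\dist(u)\le NE_0$ on $[0,t_*]$, where $N$ is to be chosen. By Proposition \ref{p:adm}, $\psi$ is $\eps$-admissible there with $\eps=CNE_0$. Proposition \ref{p:lip} and \eqref{rec} give
\[
\dist(u(t))\le K(E_0+c_1NE_0),\qquad t_1+1\le t\le t_* ,
\]
with $K$ independent of $c_1$ and $N$. First take $c_1=1/(4K)$, which fixes $t_1$. Next take $N\ge4K$ so large that the right side of \eqref{short} is at most $NE_0/2$ for $t\le t_1+1$. Finally take $\eps_0$ small. Then $\dist(u)\le NE_0/2$ on $[0,t_*]$. By continuous induction, $u$ is global and $\psi$ is $\eps$-admissible on $[0,\infty)$, with $\eps\le KE_0$.

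For $t\le2$ we have $\delta(t)\simeq E_0$, and \eqref{m1}--\eqref{m2} follow from $|V_0|+|\Psi-\theta|+|\kappa-1|+|\Psi_x-1|\le KE_0$. Fix $t\ge2$. By the definition of $\delta$, $\psi(0)$ has modulus $(\delta(t),K\delta(t)\sqrt{1+t})$. Corollary \ref{c:decay} shows that $\psi$ is $K\delta(t)$-admissible on $[t/4,\infty)$. Apply Corollary \ref{c:second}(i) from time $t/4$. It gives
\[
\mu(s)\le K\delta(t)\big(\delta(t)+(1+t)^{-\frac12}\big),\qquad t/2\le s\le t .
\]
Now \eqref{rec} gives \eqref{m2}, and \eqref{m1} follows since $|\Psi_x-1|\le K\delta(t)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main2}}]
Let $\psi_2$ solve \eqref{HJ} with $J=Q=0$ and with the smooth initial data $\psi(0)$. The maximum principle for $\partial_x\psi_2$ and $\partial_t\psi_2$ bounds both by $C\eps$. The equation then bounds $\partial_x^2\psi_2$ by $C\eps$. So $\psi_2$ is $C\eps$-admissible, with $M=0$.

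Define $\tilde\psi$ by $\tilde\psi(x-c_gt,t)=\Theta(x,t)-x+at$. It solves the same equation as $\psi_2$, so $|\psi_2-\tilde\psi|\le KE_0$ by comparison. Part (a) now follows from Corollary \ref{c:sqrt}. Estimate \eqref{m3} follows from Theorems \ref{t:convex} and \ref{t:flat} and from \eqref{m1}.

By Corollary \ref{c:second}(ii), $\mu\le K\chi(t)$ on $[t/2,t]$. With \eqref{rec} this gives the first bound in \eqref{m4}. The second follows from the inequality $|g'|_{L^\infty}^2\le2|g|_{L^\infty}|g''|_{L^\infty}$ applied to $g=\Psi-\Theta$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{rare}}]
Assume $\omega''>0$, the other case being symmetric. Then $\Theta(\cdot,0)$ is convex. We use Oleinik's argument. The function $q=b(\Theta_x)\Theta_{xx}=\Theta_t+\omega(\Theta_x)$ satisfies
\[
q_t+\omega'q_x-(bq_x)_x=-\omega''q^2/b .
\]
After mollifying the data, the maximum principle gives $0\le q\le C/t$. Thus $\chi(t)\le C/t$. By \eqref{m4}, it remains only to compare $\Theta_x$ with $k_R$.

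The function $\Theta^0=xk_R(x/t)-t\omega(k_R(x/t))$ satisfies $\Theta^0_t+\omega(\Theta^0_x)=0$, $\Theta_x^0=k_R(x/t)$ and $|\Theta^0_{xx}|\le C/t$. The difference $\Theta-\Theta^0$ is bounded by $C$ at $t=1$, and it solves a transport equation with source $q$. Hence $|\Theta-\Theta^0|\le C\ln t$ for $t\ge2$. Interpolation as above gives $|\Theta_x-k_R(x/t)|\le C(t^{-1}\ln t)^{1/2}$.
\end{proof}

\end{document}
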